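# Displacement correlations in athermal crystals beyond the disorder expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the displacement correlations of a two-dimensional crystal of soft disks from the full nonlinear equations of force balance, to all orders in the polydispersity and the random bond stiffness. We take a disorder strength $\eta$ that is small compared with the overcompression $\varepsilon$, and any large system size $L\le\exp(e^{c\varepsilon/\eta})$. We prove that the correlations at separation $r$ equal a scaling function of $r/L$, up to an error $O(\eta^2|r|^{-\gamma})$ for any $\gamma<1$. This function has a closed form in terms of a Jacobi theta function. It contains two amplitudes, each equal to a variance of the total stress divided by the square of a relaxed elastic modulus. At linear order, polydispersity produces only longitudinal displacements at long wavelengths. We show that it also generates a transverse amplitude of order $\eta^4$. Finally, we show that weak pinning forces add a separate contribution, in which the moduli are renormalized by the internal disorder.

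## 1. Introduction

In foams, emulsions and packings of large soft grains, thermal motion is negligible and the particle positions are fixed by force balance. Quenched disorder then shifts each particle by an amount that depends on the disorder throughout the sample. Correlations of these shifts have long been studied in linear elasticity [1,2], and more recently through random-matrix models of the linear response [3].

Weakly disordered crystals allow a treatment at the level of individual particles [4,5]. Das, Acharya and Ramola [6] computed the displacement correlations of a triangular crystal with random radii, bond stiffnesses and pinning forces. They found logarithmic scaling in $r/L$ for the first two kinds of disorder, with different angular patterns, and a $(r/L)^2\log(r/L)$ law for the third. Their calculation linearizes force balance, and their continuum formulas contain an adjustable infrared cutoff. They left the nonlinear terms, and the resulting coupling between kinds of disorder, as an open problem. A formal hierarchy for higher-order displacements is known [7], but later exact calculations of correlations remain at linear order [8,9]. Each term of this hierarchy involves the long-ranged elastic Green's function, so its behaviour at fixed disorder and large $L$ is not evident.

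The closest rigorous results come from stochastic homogenization. For linear equations, the two-point function of the corrector is known asymptotically in dimensions $d\ge3$ [10], and its scaling limit is a generalized Gaussian free field [11,12]. For nonlinear monotone systems, the size of the corrector is known [13]. These results do not cover the nonconvex, one-sided energy of soft disks. We borrow three ideas from this literature: the Helffer–Sjöstrand covariance formula as used in [10], the homogenization commutator [14], and the Fourier analysis of correctors [15,16].

In this paper we obtain the correlations of the nonlinear model at fixed small disorder, with an error that vanishes at large separation. The main step is to rewrite force balance exactly as a linear equation with renormalized moduli and a renormalized source. We then prove that the power spectrum of this source is Hölder continuous.

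Section 2 defines the model and states the result. Section 3 constructs the force-balanced state, and Section 4 analyses the renormalized source. Section 5 derives the scaling function, and Section 6 evaluates its amplitudes. Section 7 adds pinning forces, and Section 8 concludes.

## 2. Disordered Network Model

We label particles by the sites $r$ of a triangular lattice of unit spacing, with bond vectors $e_j=(\cos\frac{2\pi j}{3},\sin\frac{2\pi j}{3})$, $j=1,2,3$. A superscript $\perp$ denotes rotation by $\pi/2$. Identifying the plane with $\mathbb C$, we impose the periods $L$ and $\tau L$. The box is either rhombic, $\tau=e^{i\pi/3}$, or rectangular, $\tau=i\sqrt3/2$ with $L$ even. In both cases there are $N=L^2$ particles and $\tau_2=\operatorname{Im}\tau=\sqrt3/2$. We write $|r|$ for distance on the torus.

Particle $r$ sits at $Rr+u(r)$, where $R=1-\varepsilon$ and $\sum_ru(r)=0$. Set $w_j(r)=u(r+e_j)-u(r)$, and write $w=\nabla u\in\mathbb R^6$. The energy is that of [6], with each bond counted once:

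$$
\mathcal H=\sum_{r,j}\frac{K_{rj}}2\Big(1-\frac{|Re_j+w_j(r)|}{\sigma_{rj}}\Big)_+^2-\sum_rf(r)\cdot u(r).\tag{1}
$$

Here $\sigma_{rj}=1+\delta\sigma_r+\delta\sigma_{r+e_j}$, $\delta\sigma_r=\eta_p\xi_r/2$ and $K_{rj}=1+\eta_K\xi_{rj}$. The $\xi$ are independent and uniform on $[-\frac12,\frac12]$. The forces are independent centred Gaussians with variance $\eta_f^2$ per component, from which the spatial mean is subtracted. We put $\eta=\eta_p+\eta_K$.

A force-balanced configuration is called *near-crystalline* if $\max_r|w(r)|\le c_0\varepsilon$, for a small constant $c_0$. We study
$$\mathcal C_{\mu\nu}(r)=\langle u_\mu(r)u_\nu(0)\rangle,$$
averaged over the samples that have such a state.

### Main Result

Let $\vartheta(z)=2\sum_{m\ge0}(-1)^me^{i\pi\tau(m+1/2)^2}\sin((2m+1)\pi z)$ and $\kappa=|\vartheta'(0)/2\pi|^{1/3}$. Define

$$
G(z)=-\frac1{2\pi}\log\frac{|\vartheta(z)|}{\kappa}+\frac{(\operatorname{Im}z)^2}{2\tau_2},\tag{2}
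$$

$$
J(z)=\frac{i\operatorname{Im}z}{2\pi}\frac{\vartheta'(z)}{\vartheta(z)}+\frac{\tau_2}{8\pi^2}\Big(\frac{\vartheta''(z)}{\vartheta(z)}-\frac{\vartheta'''(0)}{3\vartheta'(0)}\Big)-\frac{(\operatorname{Im}z)^2}{2\tau_2}.\tag{3}
$$

Given numbers $M_\parallel,M_\perp>0$ and $Q_\parallel,Q_\perp\ge0$, put $a_\parallel=Q_\parallel/M_\parallel^2$ and $a_\perp=Q_\perp/M_\perp^2$. Define the symmetric matrix $c^{\rm int}(z)$ by

$$
c^{\rm int}_{xx}+c^{\rm int}_{yy}=\tau_2(a_\parallel+a_\perp)G,\qquad
c^{\rm int}_{xx}-c^{\rm int}_{yy}-2ic^{\rm int}_{xy}=\tau_2(a_\parallel-a_\perp)J.\tag{4}
$$

Let $\Pi_\parallel(q)$ and $\Pi_\perp(q)$ project along and across $q$. Summing over the reciprocal lattice of $\mathbb Z+\tau\mathbb Z$, define

$$
c^f(z)=\sum_{q\ne0}\frac{e^{iq\cdot z}}{|q|^4}\Big(\frac{\Pi_\parallel(q)}{M_\parallel^2}+\frac{\Pi_\perp(q)}{M_\perp^2}\Big).\tag{5}
$$

**Theorem.** *Fix $\varepsilon_1<1/4$ and $0<\gamma<\beta\le1$. There are positive constants $c,c_0,C,L_0$ with the following property. For $0<\varepsilon\le\varepsilon_1$ and $\eta\le c\varepsilon$, there are numbers $M_{\parallel,\perp}$ and $Q_{\parallel,\perp}$, independent of $L$, $\tau$ and $\eta_f$, such that (a)–(d) hold whenever*

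$$
L_0\le L\le\exp\big(e^{c\varepsilon/\eta}\big),\qquad \eta_f\le\varepsilon L^{-\beta}.\tag{6}
$$

*(a) With probability at least $1-CL^{-10}$, a near-crystalline state exists. It is unique and is a strict local minimum of $\mathcal H$.*

*(b) For every $r\neq0$,*

$$
\big|\mathcal C(r)-c^{\rm int}(r/L)-\eta_f^2L^2c^f(r/L)\big|\le C\big(\eta^2|r|^{-\gamma}+\eta_f^2L^{2-\gamma}\big).\tag{7}
$$

*(c) At $\eta_f=0$, let $\mathcal E(F)$ be the relaxed energy per particle when $Fe_j$ is added to each bond vector. Let $\Sigma=N\partial_F\mathcal E(0)$ be the total stress. Then*

$$
M_\parallel\simeq\langle\partial^2_{F_{xx}}\mathcal E(0)\rangle,\quad M_\perp\simeq\langle\partial^2_{F_{yx}}\mathcal E(0)\rangle,\quad
Q_\parallel\simeq\frac{\operatorname{Var}\Sigma_{xx}}N,\quad Q_\perp\simeq\frac{\operatorname{Var}\Sigma_{yx}}N,\tag{8}
$$

*with errors at most $CL^{-\gamma}$ for the $M$'s and $C\eta^2L^{-\gamma}$ for the $Q$'s.*

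*(d) The four numbers satisfy*

$$
\begin{aligned}
M_\parallel&=\frac{3(3-4\varepsilon)}{8R}+O(\eta^2),& Q_\parallel&=\frac3{16}(1-2\varepsilon)^2\eta_p^2+\frac3{32}\varepsilon^2\eta_K^2+O(\eta^4),\\
M_\perp&=\frac{3(1-4\varepsilon)}{8R}+O(\eta^2),& Q_\perp&=\frac1{32}\varepsilon^2\eta_K^2+O(\eta^4).
\end{aligned}\tag{9}
$$

*If $\eta_K=0$, then $Q_\perp=I(\varepsilon)\eta_p^4/1152+O(\eta_p^6)$, where $I(\varepsilon)>0$ is given by (29).*

The linear approximation replaces the four numbers by their leading terms. At fixed disorder this causes an error of order $\eta^4\log(L/|r|)$, which does not decay with $|r|$ at fixed $r/L$. The error in (7) does.

Below, $C$ changes from line to line and is uniform in $\varepsilon$, $\eta$ and $L$. Intermediate estimates hold for every $\gamma<1$. We absorb logarithms by applying them with a slightly larger exponent.

## 3. Nonlinear Force Balance

We set $f=0$ until Section 7. For a field $X$, we use the norms $|X|_p=(N^{-1}\sum_r|X(r)|^p)^{1/p}$ and $\|X\|_p=\langle|X|_p^p\rangle^{1/p}$. For a stationary random field, $\|X\|_p$ is the $L^p$ norm of $X(0)$.

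We write $\hat X(k)=\sum_re^{-ik\cdot r}X(r)$ and $\chi_k(r)=e^{ik\cdot r}$. The symbol $|k|$ denotes the distance to the reciprocal lattice, so nonzero allowed wavevectors have $|k|\ge1/L$. We fix a smooth radial function $\phi$ on $\mathbb R^2$ that equals $1$ on the unit disk and vanishes outside the disk of radius $2$.

### Green's Functions

In the perfect crystal, the energy of bond $j$ has gradient $-\varepsilon e_j$ and Hessian
$$A_j=R^{-1}(e_j\otimes e_j-\varepsilon\mathbb 1).$$
Let $A=\operatorname{diag}(A_j)$, and let $d(k)$ be the symbol of $\nabla$. The operator $H=\nabla^*A\nabla$ has symbol $\sum_j\omega_jA_j$, where $\omega_j=|e^{ik\cdot e_j}-1|^2$. Put $\omega=\sum_j\omega_j$.

Since $\sum_je_j=0$, the numbers $\sqrt{\omega_j}$ are the sides of a triangle. Heron's formula gives $4\sum_{i<j}\omega_i\omega_j\ge\omega^2$. The eigenvalues of $\sum_j\omega_je_j\otimes e_j$ are $\frac12[\omega\pm(\omega^2-3\sum_{i<j}\omega_i\omega_j)^{1/2}]$, so both are at least $\omega/4$. Hence

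$$
H(k)\ge R^{-1}(\tfrac14-\varepsilon)\,\omega\ge C^{-1}|k|^2 .
$$

Define $\Gamma=\nabla H^{-1}\nabla^*$, with symbol zero at $k=0$. Its symbol obeys $|\partial^m\Gamma(k)|\le C_m|k|^{-m}$. Consequently, for $|h|\ge1/L$,

$$
|\Gamma(k+h)-\Gamma(k)|\le C\min\Big(1,\frac{|h|}{|k|}\Big),\qquad \frac1N\sum_k\min\Big(1,\frac{|h|}{|k|}\Big)^2\le C|h|^{2\gamma}.\tag{10}
$$

Split the symbol smoothly into shells $|k|\approx2^{-m}$. Each shell has a kernel bounded by $C2^{-2m}(1+2^{-m}|r|)^{-4}$, and a lattice derivative gains a factor $2^{-m}$. Only shells with $2^m\le CL$ contribute on the torus. The kernel of $\Gamma$ is therefore $O((1+|r|)^{-2})$, and its differences are $O((1+|r|)^{-3})$.

Calderón–Zygmund theory [17] states that a convolution with a bounded symbol and these kernel bounds is bounded on $\ell^p$ for $1<p<\infty$. It is also bounded in the seminorm of bounded mean oscillation,

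$$
[X]_*=\sup_B\big((|X-X_B|^2)_B\big)^{1/2},
$$

where $X_B$ is the average over the ball $B$. The bounds are uniform in $L$.

We also need a finite-range version $\Gamma^T$. Multiply the infinite-lattice kernel by $\phi(r/T)$. Then compose with the identity minus the average over a lattice parallelogram of side $T$. The resulting operator has range $CT$, annihilates constants, and is bounded on $\ell^p$ uniformly in $T$. The first operation mollifies the symbol on the scale $1/T$, and the average has symbol $O(1/(T|k|))$. Thus

$$
|\Gamma^T(k)-\Gamma(k)|\le C\min\big(1,1/(T|k|)\big).\tag{11}
$$

### A Modified Energy

Let $V_{rj}(w_j)$ be the bond energy in (1) without the positive part. Write
$$V_{rj}(w_j)=V_{rj}(0)+DV_{rj}(0)\cdot w_j+\tfrac12w_j\cdot A_jw_j+U_{rj}(w_j).$$
Define $\tilde V_{rj}$ by replacing $U_{rj}$ with $\phi(w_j/\delta)U_{rj}$, for a small $\delta$. Put

$$
n_j=D\tilde V_{rj}+\varepsilon e_j-A_jw_j,\qquad b=\partial n/\partial w .
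$$

The matrix $b$ is symmetric. Taylor's formula gives $\sup|b|\le C_0(\eta+\delta)$, with $C_0$ independent of $\delta$.

Let $p_0=13/\beta$. We fix $\delta$ so small that, for $\eta\le\delta$, the product of $\sup|b|$ with each of the following norms is at most $1/2$:

- the norms of $\Gamma$ and $\Gamma^T$ on $\ell^p$, for $2\le p\le p_0$;
- the norm of $\Gamma$ for $[\cdot]_*$.

With $\delta$ fixed, $n$ and all its derivatives in $(w,\delta\sigma,K)$ are bounded. Moreover $|n(0)|\le C\eta$ and $|b|\le C(\eta+|w|)$.

Force balance for the modified energy reads

$$
Hu+\nabla^*n(w)=0,\qquad\text{that is,}\qquad w=-\Gamma n(w).\tag{12}
$$

This map is a contraction. For every $L$ it has a unique solution, which is smooth in the disorder and stationary, and

$$
\langle w\rangle=0,\qquad |w|_p+|b|_p\le C\eta\quad(2\le p\le p_0).\tag{13}
$$

The Hessian $\nabla^*(A+b)\nabla$ is at least $H/2$. We denote its inverse on zero-mean fields by $\mathcal G$. The operator
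$$\mathcal R=\nabla\mathcal G\nabla^*=(\mathbb 1+\Gamma b)^{-1}\Gamma$$
is self-adjoint and bounded on the same $\ell^p$ spaces.

Until we condition on existence at the end of Section 7, averages are over all samples of this modified model.

### Dependence on the Disorder

Write each $\xi$ as $\Phi(g_\alpha)-\frac12$, where the $g_\alpha$ are independent standard Gaussians and $\Phi$ is their distribution function. There are four of them per site. Let $s_\alpha=\partial n/\partial g_\alpha$ at fixed $w$. This field is $O(\eta)$ and is supported within distance one of the site of $\alpha$. Differentiating (12) gives

$$
\partial_\alpha w=-\mathcal Rs_\alpha.\tag{14}
$$

Thus $w$ and $n$ are $C\eta$-Lipschitz functions of $g$ in the unnormalized Euclidean norms.

We use two standard facts [10,18]. First, a real $\ell$-Lipschitz function of $g$ deviates from its mean by more than $t$ with probability at most $2e^{-t^2/2\ell^2}$. Second,

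$$
\operatorname{Cov}(Z,Z')=\sum_\alpha\big\langle\partial_\alpha Z\,(1+\mathcal L)^{-1}\overline{\partial_\alpha Z'}\big\rangle,\qquad\mathcal L=\sum_\alpha(-\partial_\alpha^2+g_\alpha\partial_\alpha).\tag{15}
$$

The operator $(1+\mathcal L)^{-1}$ is a contraction on $L^2$. In particular, $\operatorname{Var}Z\le\sum_\alpha\langle|\partial_\alpha Z|^2\rangle$.

### The Near-Crystalline State

The function $n$ differs by $O(\eta)$ from its disorder-free version, which is the same Lipschitz function of $w$ at every site. Equation (12) therefore gives $[w]_*\le C\eta+\frac12[w]_*$. Comparing averages over concentric dyadic balls, we obtain

$$
|w(r)-w_{B(r,T)}|\le C\eta\log T\qquad(T\ge2).
$$

Take $c_0=\min(\delta,\frac18)$ and $T=e^{c\varepsilon/\eta}$. For small $c$, the right side is at most $c_0\varepsilon/4$.

The average $w_{B(r,T)}$ is centred and $C\eta/T$-Lipschitz in $g$. It vanishes if the ball covers the torus. When $\eta/\varepsilon$ is small, it exceeds $c_0\varepsilon/4$ with probability at most $12e^{-T^2}$. We may assume $T\ge12$, and (6) gives $\log L\le T$. A union bound then yields

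$$
\mathbb P\big(\max|w|>c_0\varepsilon/2\big)\le12L^{-10}.\tag{16}
$$

If $\max|w|\le c_0\varepsilon$, all neighbours overlap and $\tilde V=V$ near the configuration. Non-neighbours are at distance at least $\sqrt3(R-2c_0\varepsilon)>1+\eta$ and do not touch. Hence the true and modified models have the same near-crystalline states. This proves (a) for $f=0$.

## 4. Correlations of the Renormalized Source

Define a matrix field $\psi_0$, a constant matrix $\bar b$, and a source $\Xi$ by

$$
\psi_0=-\mathcal Rb,\qquad\bar b=\langle b(\mathbb 1+\psi_0)\rangle,\qquad\Xi=n(w)-\bar bw .
$$

Matrix fields are treated column by column. The matrix $\bar b$ is symmetric and $O(\eta)$. Set $\bar A_L=A+\bar b$ and $\bar H=\nabla^*\bar A_L\nabla\ge H/2$.

Equation (12) is equivalent to $\bar Hu=-\nabla^*\Xi$. For $k\ne0$, the displacement spectrum is therefore exactly

$$
S(k):=\frac{\langle\hat u\hat u^*\rangle}N=\bar H^{-1}d^*\,Q_L(k)\,d\,\bar H^{-1},\qquad Q_L(k):=\frac{\operatorname{Cov}\hat\Xi(k)}N.\tag{17}
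$$

We now show that this choice of $\bar b$ makes $Q_L$ continuous at $k=0$.

Let $\Gamma_k=\chi_{-k}\Gamma\chi_k$ and $\mathcal R_k=\chi_{-k}\mathcal R\chi_k$. Introduce the stationary fields

$$
\psi_k=-\mathcal R_k(b-\bar b),\qquad X_k=b(\mathbb 1+\psi_k)-\bar b,\qquad\text{so that}\qquad\psi_k=-\Gamma_kX_k.\tag{18}
$$

This agrees with the definition of $\psi_0$, because $\mathcal R$ annihilates constants. We have $|\psi_k|_p\le C\eta$ and $\langle X_0\rangle=0$.

By (14), $\partial_\alpha\Xi=[\mathbb 1-(b-\bar b)\mathcal R]s_\alpha$. Taking adjoints gives

$$
Y_k^\alpha:=\partial_\alpha\hat\Xi(k)=\sum_re^{-ik\cdot r}(\mathbb 1+\psi_k(r))^*s_\alpha(r).\tag{19}
$$

Equation (15) and translation invariance then give

$$
Q_L(k)=\sum_{\alpha\text{ at the origin}}\big\langle Y_k^\alpha\,(1+\mathcal L)^{-1}(Y_k^\alpha)^*\big\rangle.\tag{20}
$$

In particular $|Q_L(k)|\le C\eta^2$.

### A Bound on the Spectrum of $X_k$

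We first prove that, for all allowed $k$ and $q$,

$$
\operatorname{Var}\hat X_k(q)\le C\eta^2N.\tag{21}
$$

Differentiating (18) gives $\partial_\alpha X_k=(\mathbb 1-b\mathcal R_k)[\partial_\alpha b\,(\mathbb 1+\psi_k)]$. For unit vectors $v,v'$, put

$$
Z_1=(\mathbb 1-\mathcal R_kb)\chi_qv,\qquad Z_2=(\mathbb 1+\psi_k)v' .
$$

Both have $|Z_i|_4\le C$. With $(\cdot,\cdot)$ the unnormalized lattice inner product,
$$v^*\partial_\alpha\hat X_k(q)v'=(Z_1,\partial_\alpha b\,Z_2).$$

By (14), $\partial_\alpha b=s'_\alpha-D_wb[\mathcal Rs_\alpha]$, where $s'_\alpha$ has the same size and support as $s_\alpha$. Therefore

$$
v^*\partial_\alpha\hat X_k(q)v'=(Z_1,s'_\alpha Z_2)-(\mathcal RZ_3,s_\alpha),
$$

where $Z_3$ does not depend on $\alpha$ and $|Z_3|\le C|Z_1||Z_2|$ pointwise. Summing the squares over $\alpha$ gives at most

$$
C\eta^2N\big(|Z_1|_4^2|Z_2|_4^2+|\mathcal RZ_3|_2^2\big)\le C\eta^2N .
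$$

The variance bound following (15) now proves (21).

### Continuity in the Wavevector

Subtracting two instances of (18) gives

$$
(\mathbb 1+\Gamma_{k+h}b)(\psi_{k+h}-\psi_k)=-(\Gamma_{k+h}-\Gamma_k)X_k .
$$

Split $X_k$ into its mean and its fluctuation. Parseval's identity, (10) and (21) yield

$$
\|\psi_{k+h}-\psi_k\|_2\le C\min\Big(1,\frac{|h|}{|k|}\Big)|\langle X_k\rangle|+C\eta|h|^\gamma .
$$

At $k=0$ the mean vanishes, so $\|\psi_h-\psi_0\|_2\le C\eta|h|^\gamma$. It follows that

$$
|\langle X_k\rangle|=|\langle b(\psi_k-\psi_0)\rangle|\le C\eta|k|^\gamma.\tag{22}
$$

Substituting this back gives $\|\psi_{k+h}-\psi_k\|_2\le C\eta|h|^\gamma$ for all $k$. The sum in (19) has a bounded number of terms, so (20) gives the central estimate

$$
|Q_L(k+h)-Q_L(k)|\le C\eta^2|h|^\gamma.\tag{23}
$$

### Independence of the Box

We next approximate $\bar A_L$ and $Q_L(0)$ by local quantities. Take $T\le L$ and $m=\lceil\log_2T\rceil$.

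Starting from zero, iterate $w'\mapsto-\Gamma^Tn(w')$ a total of $m$ times, and call the result $w^T$. At each site, $(\Gamma^T-\Gamma)n(w)$ is centred. By (10), (11) and (14), it is $C\eta T^{-\gamma}$-Lipschitz in $g$. Its $L^4$ norm is therefore at most $C\eta T^{-\gamma}$. The contraction property gives
$$\|w^T-w\|_4\le C\eta T^{-\gamma}.$$

Put $b^T=b(w^T)$. Iterate $\psi\mapsto-\Gamma^Tb^T(\mathbb 1+\psi)$ in the same way to obtain $\psi^T$. The exact field satisfies

$$
\psi_0=-\Gamma^Tb^T(\mathbb 1+\psi_0)+\Gamma^T(b^T-b)(\mathbb 1+\psi_0)+(\Gamma^T-\Gamma)X_0 .
$$

The last two terms have $L^2$ norm at most $C\eta T^{-\gamma}$, by Hölder's inequality and by (11) and (21), respectively. Hence $\|\psi^T-\psi_0\|_2\le C\eta T^{-\gamma}$.

Replace $(w,\psi_0)$ by $(w^T,\psi^T)$ in $\bar b$ and in (19)–(20). This changes $\bar A_L$ by $O(\eta T^{-\gamma})$ and $Q_L(0)$ by $O(\eta^2T^{-\gamma})$. The new expressions involve only Gaussians within distance $CT\log T$ of the origin. If $T$ is a small multiple of $L/\log L$, they are identical in all boxes of size at least $L$, of either shape. There are therefore limits $\bar A$ and $Q$, common to both shapes, with

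$$
|\bar A_L-\bar A|\le CL^{-\gamma},\qquad|Q_L(0)-Q|\le C\eta^2L^{-\gamma}.\tag{24}
$$

## 5. Crystals with Polydispersity and Random Bond Stiffness

We now identify these limits. Write $d(k)=id_0(k)+O(|k|^2)$, where $(d_0(k)v)_j=(k\cdot e_j)v$.

Under the deformation $F$, the vector $(Fe_j)_j$ relaxes at first order to $(\mathbb 1+\psi_0)(Fe_j)_j$. Since $\psi_0$ has zero spatial mean, $v\cdot d_0^{\mathsf T}\bar A_Ld_0v$ is the mean second derivative of $\mathcal E$ in the direction $F=v\otimes k$.

Also, $\Sigma=\sum_{r,j}D\tilde V_{rj}\otimes e_j$ and $\sum_rw(r)=0$. Thus $\Sigma k$ differs from $d_0^{\mathsf T}\hat\Xi(0)$ by a constant, and
$$d_0^{\mathsf T}Q_L(0)d_0=N^{-1}\operatorname{Cov}(\Sigma k).$$

Both expressions define tensors of rank four. In the rhombic box they are invariant under the hexagonal point group. A rank-four tensor contains angular harmonics of order at most four, so sixfold symmetry leaves only the rotation-invariant part. Including reflections and passing to the limit, we obtain

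$$
d_0^{\mathsf T}\bar Ad_0=|k|^2(M_\parallel\Pi_\parallel+M_\perp\Pi_\perp),\qquad d_0^{\mathsf T}Qd_0=|k|^2(Q_\parallel\Pi_\parallel+Q_\perp\Pi_\perp).\tag{25}
$$

This defines the four numbers. Taking $k$ along the $x$ axis and using (24) proves (8) for the modified model.

### Continuum Limit

Put $S_0(k)=(a_\parallel\Pi_\parallel+a_\perp\Pi_\perp)/|k|^2$. On the Brillouin zone, define $E=S-\phi S_0$, with $E(0)=0$.

Split $E=E_1+E_2$, where $E_1$ is (17) with $Q_L(k)$ replaced by $Q_L(k)-Q_L(0)$. The term $E_2$ is smooth in $k\ne0$. By (24) and (25),
$$|E_2|+|k||\partial E_2|\le C\eta^2(|k|^{-1}+L^{-\gamma}|k|^{-2}).$$
Applying (23) to $E_1$, we find for allowed nonzero $k$ and $h$ that

$$
|E(k)|\le C\eta^2|k|^{\gamma-2},\qquad|E(k+h)-E(k)|\le C\eta^2\frac{|h|^\gamma}{|k|^2}\quad\text{if }|k|\ge2|h|.\tag{26}
$$

Write $z=r/L=z_1+\tau z_2$ with real $|z_1|,|z_2|\le\frac12$, and let $z_i$ be the larger in modulus. Choose $h$ to be $\lfloor1/(2|z_i|)\rfloor$ times the corresponding basic wavevector of the box. Then $|h|\le C/|r|$ and $|e^{ih\cdot r}-1|\ge\sqrt2$. Shifting the summation variable by $h$ and using (26),

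$$
\Big|\frac1N\sum_kE(k)e^{ik\cdot r}\Big|\le\frac1N\sum_k|E(k+h)-E(k)|\le C\eta^2|r|^{-\gamma}\log(2+|r|).
$$

The function $(1-\phi)S_0$ is a smooth symbol on $\mathbb R^2$, so its Fourier transform decays faster than any power away from the origin. By Poisson summation, we can remove the factor $\phi$ at a cost $O(\eta^2|r|^{-2})$. Absorbing the logarithm, we arrive at

$$
\langle u(r)\otimes u(0)\rangle=\sum_{q\ne0}S_0(q)e^{iq\cdot z}+O(\eta^2|r|^{-\gamma}).\tag{27}
$$

The series is a distribution that is smooth away from $z=0$.

It remains to sum it. As complex numbers, the wavevectors are $q=2\pi i(m_2-m_1\tau)/\tau_2$ with integers $m_1,m_2$, and $q\cdot z=2\pi(m_1z_1+m_2z_2)$. Kronecker's second limit formula [19] states that
$$\tau_2^{-1}\sum_{q\ne0}\frac{e^{iq\cdot z}}{|q|^2}=G(z).$$
This gives the trace in (4).

The traceless part requires the same sum with $|q|^2$ replaced by the complex square $q^2$. Differentiating at fixed $z_1,z_2$, we have

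$$
\partial_\tau\frac{\tau_2}{|m_2-m_1\tau|^2}=\frac1{2i(m_2-m_1\tau)^2},\qquad\text{hence}\qquad\frac1{\tau_2}\sum_{q\ne0}\frac{e^{iq\cdot z}}{q^2}=-2i\tau_2\,\partial_\tau G .
$$

Insert (2) and use the heat equation $\partial_\tau\vartheta=\vartheta''/4\pi i$, in which the derivative is at fixed $z$. The right side becomes $J(z)$. Thus the series in (27) is $c^{\rm int}(z)$.

For $z=\rho e^{i\theta}$ and $\rho\to0$, expansion of (2) and (3) gives

$$
c^{\rm int}=\text{const}-\frac{\tau_2}{4\pi}(a_\parallel+a_\perp)\log\rho\;\mathbb 1-\frac{\tau_2}{8\pi}(a_\parallel-a_\perp)\begin{pmatrix}\cos2\theta&\sin2\theta\\ \sin2\theta&-\cos2\theta\end{pmatrix}+O(\rho^2).\tag{28}
$$

The logarithm found in [6] therefore persists to all orders, and its coefficient is isotropic.

## 6. Amplitudes for the Two Types of Disorder

We first bound the remainder of the disorder expansion uniformly in $L$. Multiply $\delta\sigma$ and $\delta K=K-1$ by $\lambda\in[0,1]$. Differentiate (12) and $\psi_0=-\Gamma b(\mathbb 1+\psi_0)$ repeatedly. At each order, the highest derivative equals $\mathcal R$ applied to products of lower ones. Hölder's inequality gives, inductively for $1\le m\le4$,

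$$
|\partial_\lambda^mw|_{p_0/m}+|\partial_\lambda^m\psi_0|_{p_0/(m+1)}\le C\eta^m .
$$

All these exponents exceed $2$. Equation (19) then gives $\|\partial_\lambda^mY_0^\alpha\|_{L^2}\le C\eta^m$, and (15) gives $\operatorname{Var}\partial_\lambda^m\Sigma\le CN\eta^{2m}$.

Consequently, the Taylor term $\Sigma^{(m)}$ of degree $m\le3$ has variance $O(N\eta^{2m})$, and the remainder has variance $O(N\eta^8)$. The Taylor terms do not involve the cutoff. Terms of opposite parity are uncorrelated, because the law of $\xi$ is symmetric.

At first order, using $\sum_je_j\otimes e_j=\frac32\mathbb 1$,

$$
\Sigma^{(1)}=-3(1-2\varepsilon)\sum_r\delta\sigma_r\,\mathbb 1-\varepsilon\sum_{r,j}\delta K_{rj}\,e_j\otimes e_j .
$$

We have $\langle\delta\sigma^2\rangle=\eta_p^2/48$, $\langle\delta K^2\rangle=\eta_K^2/12$, $\sum_je_{jx}^4=9/8$ and $\sum_je_{jx}^2e_{jy}^2=3/8$. These give the expressions for $Q_\parallel$ and $Q_\perp$ in (9).

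The part of $b$ linear in $(w,\delta\sigma,\delta K)$ has zero mean, so $\bar b=O(\eta^2)$. The small-$k$ form of $H(k)$ then gives the moduli in (9).

### Transverse Displacements from Polydispersity

Set $\eta_K=0$. Then $\Sigma^{(1)}_{yx}=0$, so the transverse amplitude vanishes in the linear theory.

For one bond, write $w_j=le_j+te_j^\perp$ and $\sigma_{rj}=1+\zeta$. The quadratic Taylor term of $DV_{rj}$ is

$$
W_j(l,t,\zeta)=\Big[\frac{t^2}{2R^2}-2l\zeta+(3R-1)\zeta^2\Big]e_j+\Big[\frac{lt}{R^2}-\frac{2R-1}R\,\zeta t\Big]e_j^\perp .
$$

The second-order displacement enters $\Sigma^{(2)}$ only through $\sum_rA_jw_j^{(2)}=0$.

The first-order displacement is $\hat u^{(1)}=-iv(k)\widehat{\delta\sigma}(k)$, where
$$v(k)=2(2R-1)H(k)^{-1}\sum_j\sin(k\cdot e_j)\,e_j,\qquad v(0)=0 .$$
The Fourier transforms of $l$, $t$ and $\zeta$ are $e^{ik\cdot e_j/2}\widehat{\delta\sigma}$ times the real numbers

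$$
l_j=2\sin\tfrac{k\cdot e_j}2\;v\cdot e_j,\qquad t_j=2\sin\tfrac{k\cdot e_j}2\;v\cdot e_j^\perp,\qquad\zeta_j=2\cos\tfrac{k\cdot e_j}2 .
$$

Parseval's identity gives $\Sigma^{(2)}=N^{-1}\sum_kP(k)|\widehat{\delta\sigma}(k)|^2$. We define $P$ and $I$ by

$$
P(k)=\sum_jW_j(l_j,t_j,\zeta_j)\otimes e_j,\qquad I(\varepsilon)=\frac1{|\mathrm{BZ}|}\int_{\mathrm{BZ}}P_{yx}(k)^2\,d^2k,\tag{29}
$$

where BZ is the Brillouin zone. The function $P$ is even, bounded, and continuous away from $k=0$.

In the rhombic box, symmetry makes $\sum_kP(k)$ a multiple of the identity. The quadratic form $\Sigma^{(2)}_{yx}$ therefore has no terms $\delta\sigma_r^2$, and

$$
\frac{\operatorname{Var}\Sigma_{yx}^{(2)}}N=2\Big(\frac{\eta_p^2}{48}\Big)^2\frac1N\sum_kP_{yx}(k)^2\longrightarrow\frac{I(\varepsilon)}{1152}\eta_p^4 .
$$

By the remainder and parity statements above, the correction is $O(\eta_p^6)$.

To prove positivity, take the zone-boundary point with $(k\cdot e_j)_j=(0,\pi,-\pi)$. There $v=0$ and $(\zeta_j)_j=(2,0,0)$, so
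$$P_{yx}=-\sqrt3\,(2-3\varepsilon)\ne0 .$$
By continuity, $I(\varepsilon)$ is bounded below by a positive constant on $[0,\varepsilon_1]$. This completes the proof of (d).

The purely longitudinal response to polydispersity is thus a property of the linear approximation alone. Gu and Mourrat [12] found an analogous higher-order change of covariance structure for random conductances.

Equation (28) also explains the two angular patterns of [6]. Polydispersity has $a_\perp/a_\parallel$ of order $\eta_p^2$. Bond disorder has $a_\perp/a_\parallel\simeq(3-4\varepsilon)^2/[3(1-4\varepsilon)^2]\ge3$. The two belong to the same family (4), with opposite signs of $a_\parallel-a_\perp$.

## 7. Randomly Pinned Disordered Crystals

We now restore the forces. We denote the new solution by $u^f,w^f$, and keep $u,w,b$ for the same sample without forces. Force balance becomes
$$w^f=\nabla H^{-1}f-\Gamma n(w^f).$$
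The field $\nabla H^{-1}f$ is Gaussian, with variance at most $C\eta_f^2\log L$. By contraction,

$$
\|w^f-w\|_p\le C\eta_f\sqrt{\log L}\qquad(2\le p\le p_0).\tag{30}
$$

Markov's inequality with $p_0=13/\beta$ and (6) gives

$$
\mathbb P\big(\max|w^f-w|>c_0\varepsilon/2\big)\le CL^{2-13}(\log L)^{p_0/2}\le CL^{-10}.
$$

Together with (16), this proves (a).

Taylor expansion around the unpinned state gives
$$u^f-u=\mathcal Gf-\mathcal G\nabla^*Z,\qquad |Z|\le C|w^f-w|^2 .$$
By (30) and the Poincaré inequality on the torus, the last term has $L^2$ norm at most $CL\eta_f^2\log L$.

We next compare $\mathcal G$ with $\bar H^{-1}$. For a unit vector $v$ and $k\ne0$, put $v'=d(k)\bar H(k)^{-1}v$, so that $|v'|\le C/|k|$. The resolvent identity and (18) give

$$
(\mathcal G-\bar H^{-1})\chi_kv=-H^{-1}\nabla^*(\chi_kX_kv').
$$

By (21) and (22), the squared $L^2$ norm of this field is at most $C\eta^2|k|^{-2}(|k|^{2\gamma-2}+\log L)$. The forces are independent of the internal disorder, so summing over their modes gives
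$$\|(\mathcal G-\bar H^{-1})f\|_2\le C\eta\,\eta_fL^{1-\gamma}.$$
Since $\eta_f\le L^{-\beta}$ and $\gamma<\beta$, we conclude that

$$
\|u^f-u-\bar H^{-1}f\|_2\le C\eta_fL^{1-\gamma}.\tag{31}
$$

The fields $u$ and $\bar H^{-1}f$ are independent and centred. Their norms are at most $C\eta\sqrt{\log L}$ and $C\eta_fL$, respectively. By (31) and the Cauchy–Schwarz inequality, the covariance of $u^f$ is the sum of their covariances, up to $C(\eta^2+\eta_f^2L^2)L^{-\gamma}$ after absorbing a logarithm.

### Continuum Limit

The covariance of $\bar H^{-1}f$ is $\eta_f^2N^{-1}\sum_{k\ne0}\bar H(k)^{-2}e^{ik\cdot r}$. By (24) and (25),

$$
\bar H(k)^{-2}=|k|^{-4}\big(M_\parallel^{-2}\Pi_\parallel+M_\perp^{-2}\Pi_\perp\big)+O\big(|k|^{-3}+L^{-\gamma}|k|^{-4}\big).
$$

Summation gives $\eta_f^2L^2c^f(r/L)+O(\eta_f^2L^{2-\gamma})$. Together with (27), this proves (7) for the modified model.

Finally, we condition on the existence of a near-crystalline state, where the two models coincide. Summing along lattice paths gives $\|u^f\|_4\le CL(\eta+\eta_f\sqrt{\log L})$. The discarded event has probability $O(L^{-10})$. Conditioning therefore changes the correlation by at most $CL^{-3}(\eta^2+\eta_f^2\log L)$.

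The same argument applies to (8). The sample moduli are bounded, and Gaussian concentration bounds the $L^4$ norm of $(\Sigma-\langle\Sigma\rangle)/\sqrt N$ by $C\eta$. This completes the proof of the theorem. ∎

### Coupling Between the Disorders

Superposition thus holds beyond linear order, provided that (5) is evaluated with the renormalized moduli. We make this coupling explicit for $\eta_p=0$.

In this case $n_j(0)=-\varepsilon\,\delta K_{rj}e_j$, so $\|w\|_p\le C\varepsilon\eta_K$. The blocks of $b$ are $\delta K_{rj}A_j+O(|w|)$, and $\langle b\rangle=O(\varepsilon\eta_K^2)$. Hence

$$
\bar b=-\frac{\eta_K^2}{12}\operatorname{diag}\big(A_j\,\Gamma_{jj}(r=0)\,A_j\big)+O(\varepsilon\eta_K^2).
$$

At $\varepsilon=0$ and $k\ne0$, we have $\sum_je_j\cdot\Gamma_{jj}(k)e_j=\operatorname{tr}(A\Gamma(k))=2$. By symmetry, each direction contributes $2/3$ to the zone average. Both moduli are therefore multiplied by $1-\eta_K^2/18+O(\varepsilon\eta_K^2)$, in agreement with effective-medium theory [20].

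Bond disorder consequently enhances the pinning correlations by the factor $1+\eta_K^2/9$, with corrections of relative order $\varepsilon\eta_K^2$. This coupling is absent from the linear superposition of [6].

## 8. Conclusions and Discussion

We have derived the displacement correlations of a disordered soft-disk crystal without linearizing force balance. At large separations, all orders of the internal disorder enter through two relaxed moduli and two stress variances. These can be measured from the global response of an ensemble of samples, after which the correlations contain no free parameter. The nonlinear terms preserve the logarithmic law, generate transverse fluctuations from polydispersity, and couple the internal disorder to the pinning forces.

The result concerns the near-crystalline state, in which no contact is broken. We have not computed the constant $c$, and we have not shown that a particular minimization algorithm reaches this state. Sizes beyond (6), pinning forces that do not decrease as a power of $L$, and polydispersity comparable to the overcompression remain open. In the last regime, it would be interesting to learn whether (4) and (8) still hold when a finite fraction of the contacts is broken.
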